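\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{{\mathbf F}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\sN}{{\mathscr N}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sU}{{\mathscr U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ad}{\mathrm{ad}}

\DeclareMathOperator{\Ad}{Ad}
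\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{A short construction of Springer isomorphisms over a base scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cotner's theorem on the existence of Springer isomorphisms for reductive group schemes. We show that an equivariant map from the unipotent scheme to the Lie algebra which sends $1$ to $0$ and is unramified at $1$ is an isomorphism onto the nilpotent scheme. All twisted forms are then handled by a single weighted average. The existence proof uses neither normality nor regular elements. We also recover the description of Springer isomorphisms by their values at a regular section, and we determine exactly when one exists over a non-affine base.
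\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

A reductive group scheme $G$ with Lie algebra $\fg$ has a \textit{unipotent scheme} $\sU_G \subset G$ and a \textit{nilpotent scheme} $\sN_G \subset \fg$; see Section~\ref{ss:definitions}. A \textit{Springer isomorphism} is a $G$-equivariant isomorphism $\sU_G \to \sN_G$. For a split simply connected group over a field of good characteristic, Springer \cite{Springer} constructed an equivariant morphism which is a homeomorphism. It is an isomorphism because $\sN_G$ is normal, a fact which rests on \cite{Demazure}. Bardsley and Richardson \cite[\S 9.3]{BR} found a second construction, using trace forms, as an application of their theory of \'etale slices. The general result is due to Cotner \cite[Thm.\ 1.1]{Cotner}, and our purpose is to give a simpler proof of it.

\begin{theorem}[Theorem~\ref{theorem:existence}]\label{theorem:intro-main}
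Let $G$ be a reductive group scheme over a scheme $S$, and assume that
\begin{enumerate}[label=\textup{(H\arabic*)}]
    \item\label{H1} the order of $\pi_1(\sD(G))$ is a unit on $S$,
    \item\label{H2} every fiber of $G$ is in good characteristic.
\end{enumerate}
If $S$ is affine, then $G$ admits a Springer isomorphism.
\end{theorem}

The proof in \cite{Cotner} identifies the regular loci of $\sU_G$ and $\sN_G$ with the same homogeneous space, and then extends across codimension $2$. This requires flatness and commutativity of regular centralizers, together with normality of $\sU_G$ and $\sN_G$, which comes from a study of adjoint quotients over $\bZ$. Outer forms require an analysis of the fixed points of pinned automorphisms, and separate calculations in types $\mathrm{A}_n$ and $\mathrm{D}_4$.\smallskip

The Bardsley--Richardson construction has also been studied integrally. Kazhdan and Varshavsky \cite[Lem.\ 1.8.12]{KV} use it to obtain \textit{quasi-logarithms} $G \to \fg$ over the integers of a local field, and Sobaje \cite{Sobaje} works with the same trace forms over $\bZ_{(p)}$. A quasi-logarithm restricts to a Springer isomorphism by \cite[Lem.\ 5.13]{Cotner}, whose proof combines \cite{BR} with the structure theory of $\sU_G$ and $\sN_G$ just mentioned. That route leaves out some groups of type $\mathrm{A}$, including the outer forms in characteristic $2$, as well as triality forms in characteristic $3$.\smallskip

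We replace all of these geometric inputs with the following criterion. Its proof takes half a page and involves no condition on the residue characteristics.

\begin{theorem}[Theorem~\ref{theorem:criterion}]\label{theorem:intro-criterion}
Let $G$ be a split reductive group scheme over a noetherian domain of characteristic $0$. An equivariant morphism $\phi\colon \sU_G \to \fg$ which sends $1$ to $0$ and is unramified along the identity section is an isomorphism onto $\sN_G$.
\end{theorem}

Since the criterion only involves the differential at $1$, one can build Springer isomorphisms by taking linear combinations inside $\fg$. This is how we treat outer forms.

\begin{example}
Let $G$ be a special unitary group for a quadratic \'etale extension of rings $A'/A$, and choose $\theta \in A'$ with $\theta + \overline{\theta} = 1$. Our construction gives the Springer isomorphism
\[
\rho(g) = \theta\,(g - 1) + \overline{\theta}\,(1 - g^{-1}),
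\]
whether or not $2$ is invertible in $A$.
\end{example}

The detailed form \cite[Thm.\ 5.1]{Cotner} of Theorem~\ref{theorem:intro-main} allows some non-affine bases and prescribes the value at a regular section. We obtain these refinements too. The \textit{trace condition} below asks for a function of trace $1$ on a certain finite \'etale cover attached to $G$; see Definition~\ref{def:trace}.

\begin{theorem}[Theorems~\ref{theorem:existence} and \ref{theorem:regular}, Proposition~\ref{prop:converse}]\label{theorem:intro-complements}
Let $S$ be any scheme, and let $G$ be a reductive $S$-group scheme satisfying \ref{H1} and \ref{H2}.
\begin{enumerate}
    \item $G$ admits a Springer isomorphism if and only if it satisfies the trace condition.
    \item Given fiberwise regular sections $u \in \sU_G(S)$ and $X \in \sN_G(S)$ with $X \in \Lie Z_G(u)$, exactly one Springer isomorphism carries $u$ to $X$.
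\end{enumerate}
\end{theorem}

Part (1) contains the non-affine cases proved in \cite{Cotner}. It also shows that one hypothesis in \cite[Thm.\ 5.1(b)]{Cotner} has to be imposed globally rather than on fibers; see Remark~\ref{remark:nodal}.\smallskip

Several of our ingredients are old. The map we use for split groups is that of Bardsley and Richardson. The comparison of the two Springer resolutions through an isomorphism $U \cong \Lie U$ goes back to \cite{Springer}, and a cocharacter is used to show that $U$ maps into $\Lie U$ in \cite[Rmk.\ 10]{McNinch}. Averaging against an element of trace $1$ is the device behind the additive form of Hilbert's Theorem 90. Over an algebraically closed field, Theorem~\ref{theorem:intro-complements}(2) is due to Serre \cite[Appendix]{McNinch}; our proof of it uses differentials of invariant functions, following Kostant \cite{Kostant} and Steinberg \cite{Steinberg}. What appears to be new is the direct proof of Theorem~\ref{theorem:intro-criterion}, and its use for descent. No result of \cite{Cotner} or \cite{BR} is used below, and we do not assume that Springer isomorphisms exist over fields.

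\subsection{Outline of the proof}

Let $B$ be a Borel subgroup with unipotent radical $U$, and let $\phi$ be as in Theorem~\ref{theorem:intro-criterion}. A regular dominant cocharacter contracts $U$ to the identity, so the graded Nakayama lemma shows that $\phi$ maps $U$ isomorphically onto $\Lie U$. As $G/B$ is proper, it follows that $\phi$ is finite with image $\sN_G$. The locus in $\sN_G$ over which $\phi$ fails to be a closed embedding is then closed and $G$-stable, and it misses $0$. Every nilpotent orbit has $0$ in its closure, so this locus is empty.\smallskip

Theorem~\ref{theorem:intro-main} reduces at once to simple simply connected groups. For the split group we write down an equivariant map $\phi\colon \sU_G \to \fg$ whose differential at $1$ is the identity. For a twisted form we take the weighted average of the conjugates of $\phi$ under diagram automorphisms, the weights being the conjugates of a function of trace $1$. The average descends to $S$, and its differential is still the identity. Theorem~\ref{theorem:intro-criterion}, applied with indeterminate weights, shows that it is a Springer isomorphism.\smallskip

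This proof is complete at the end of Section~\ref{section:springer}. Section~\ref{section:regular} is needed only for the remaining assertions of Theorem~\ref{theorem:intro-complements}.

\subsection{Notation and conventions}

Reductive group schemes have connected fibers. We write $\sD(G)$ for the derived group, $G^{\ad}$ for the adjoint quotient, and $\widetilde{G} \to \sD(G)$ for the simply connected cover, whose kernel is $\pi_1(\sD(G))$. A semisimple group scheme is \textit{simple} if its geometric fibers have irreducible root systems. For a split group we fix a split maximal torus and a Borel subgroup $B$ containing it, both defined over $\bZ$; the unipotent radical of $B$ is $U$, and $\fu = \Lie U$.\smallskip

Finite locally free modules are also regarded as schemes. The ring of global functions on a scheme $Y$ is $\sO(Y)$. An isomorphism of group schemes and its differential are denoted by the same letter. The letter $k$ always denotes an algebraically closed field.

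\section{Preliminaries}

\subsection{Forms and the trace condition}\label{ss:forms}

We use the basic structure theory of reductive group schemes, as in \cite{Conrad}. In particular, a reductive $S$-group scheme $G$ is \'etale-locally the base change of a split group over $\bZ$. Moreover $\widetilde{G}$ is canonically a Weil restriction $\Res_{S'/S}(G')$, where $S' \to S$ is finite \'etale and $G'$ is simple and simply connected over $S'$ \cite[Exp.\ XXIV, 5.3 and 5.10]{SGA3}.\smallskip

The scheme $S'$ is a disjoint union of open subschemes on which $G'$ has constant type. On one of these, let $G_0$ be the split form of $G'$, and let $\Gamma$ be the automorphism group of its Dynkin diagram. Then $\Aut_{G_0} = G_0^{\ad} \rtimes \Gamma$ by \cite[Thm.\ 7.1.9]{Conrad}, so
\[
P = \Isom(G_0, G') \qquad \text{and} \qquad E = P/G_0^{\ad}
\]
are torsors under $\Aut_{G_0}$ and $\Gamma$, respectively. Taking the union over all types gives a finite \'etale cover $E \to S'$.

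\begin{definition}\label{def:trace}
We say that $G$ satisfies the \textit{trace condition} if there is $\theta \in \sO(E)$ with $\Tr_{E/S'}(\theta) = 1$.
\end{definition}

Recall that the \textit{bad} primes are $2$ in types $\mathrm{B}$, $\mathrm{C}$, $\mathrm{D}$; $2$ and $3$ in types $\mathrm{G}_2$, $\mathrm{F}_4$, $\mathrm{E}_6$, $\mathrm{E}_7$; and $2$, $3$ and $5$ in type $\mathrm{E}_8$. There are none in type $\mathrm{A}$. A characteristic is \textit{good} if it is not bad for any simple factor.

\begin{lemma}\label{lemma:trace}
Assume \ref{H2}. The trace condition holds in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item $S$ is affine.
    \item $G'$ has no geometric fiber of type $\mathrm{A}_n$ $(n \geq 2)$ in characteristic $2$, and none of type $\mathrm{D}_4$ in characteristic $3$.
    \item $G'$ is an inner form of its split form, i.e., $E \to S'$ has a section.
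\end{enumerate}
\end{lemma}

\begin{proof}
The trace map of a finite \'etale cover is a surjection of quasi-coherent sheaves, as one sees after splitting the cover. This gives (a). In case (b) the degree $|\Gamma|$ is invertible: it is $6$ in type $\mathrm{D}_4$, it is $2$ in types $\mathrm{A}_n$ ($n \geq 2$), $\mathrm{D}_n$ ($n \geq 5$) and $\mathrm{E}_6$, and otherwise it is $1$. So we may take $\theta = 1/|\Gamma|$. In case (c), take the characteristic function of a section.
\end{proof}

Of course, different cases may be used on different members of a partition of $S'$ into open subschemes.

\subsection{Trace forms}

The following classical fact \cite[I, 5.3]{SS} is the reason for hypothesis \ref{H2}.

\begin{lemma}\label{lemma:form}
Let $G$ be split, simple and simply connected over $R = \bZ[1/N]$, where $N$ is the product of its bad primes, and suppose that $G$ is not of type $\mathrm{A}$. Let $V$ be the standard representation in types $\mathrm{B}$, $\mathrm{C}$, $\mathrm{D}$, and the adjoint representation otherwise. Then the invariant form $\kappa(X, Y) = \tr_V(XY)$ on $\fg$ is perfect over $R$.
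\end{lemma}

\begin{proof}
Note that $2 \in R^\times$. In the classical types, $\fg$ consists of the skew-adjoint endomorphisms for a perfect symmetric or alternating form on $V$. The trace form on $\End(V)$ is perfect, and $\End(V)$ is the orthogonal direct sum of its skew-adjoint and self-adjoint parts, so $\kappa$ is perfect.\smallskip

In the exceptional types $\kappa$ is the Killing form. In a Chevalley basis, the only possibly nonzero entries of its matrix are
\[
\kappa(X_\alpha, X_{-\alpha}) = \pm 2h^\vee d_\alpha, \qquad \kappa(H_\alpha, H_\beta) = 2h^\vee d_\alpha\, \alpha(H_\beta),
\]
where $h^\vee$ is the dual Coxeter number and $d_\alpha \in \{1, 2, 3\}$ is the squared length of a long root divided by that of $\alpha$. For $\mathrm{G}_2, \mathrm{F}_4, \mathrm{E}_6, \mathrm{E}_7, \mathrm{E}_8$ we have $h^\vee = 4, 9, 12, 18, 30$, and the Cartan matrices have determinants $1, 1, 3, 2, 1$. In each case these numbers are units in $R$.
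\end{proof}

\section{The unipotent and nilpotent schemes}

\subsection{Definitions}\label{ss:definitions}

Let $G$ be split over $\bZ$. We define $\sU_G \subset G$ and $\sN_G \subset \fg$ as the schematic closures of the (reduced) unipotent and nilpotent varieties of $G_\bQ$. They are $\bZ$-flat, and they are stable under the flat group scheme $\Aut_G$ because their generic fibers are. Base change and \'etale descent therefore define $\sU_G$ and $\sN_G$ for every reductive group scheme, compatibly with base change. These are the schemes constructed in \cite[\S\S 4.2, 4.3]{Cotner}. We often drop the subscript $G$.

\begin{lemma}\label{lemma:resolution}
Let $G$ be split over $\bZ$.
\begin{enumerate}
    \item The action of $G$ defines proper surjections $\pi\colon G \times^B U \to \sU$ and $\pi'\colon G \times^B \fu \to \sN$.
    \item If $A$ is a domain of characteristic $0$, then $\sU_A$ and $\sN_A$ are reduced.
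\end{enumerate}
\end{lemma}

\begin{proof}
The $\bZ$-smooth scheme $G \times^B U$ is closed in $G/B \times G$, so it is proper over $G$. In characteristic $0$ its image is the unipotent variety, since the geometric points of that variety are the conjugates of points of $U$. By flatness, the map to $G$ factors through $\sU$. Its image is closed and dense in $\sU$, which proves (1). For (2), let $K$ be the fraction field of $A$. Flatness gives $\sO(\sU_A) \subset \sO(\sU_\bQ) \otimes_\bQ K$, and the latter ring is reduced. The same arguments apply to $\sN$.
\end{proof}

In particular, $\sU(k)$ and $\sN(k)$ consist of the $G(k)$-conjugates of the elements of $U(k)$ and $\fu(k)$, respectively.

\begin{lemma}\label{lemma:reduction}
Let $G$ be a reductive $S$-group scheme satisfying \ref{H1}, and write $\widetilde{G} = \Res_{S'/S}(G')$ as in Section~\ref{ss:forms}. The homomorphism $f\colon \widetilde{G} \to G$ induces $G^{\ad}$-equivariant isomorphisms
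\[
\Res_{S'/S}(\sU_{G'}) = \sU_{\widetilde{G}} \xrightarrow{\ \sim\ } \sU_G, \qquad \Res_{S'/S}(\sN_{G'}) = \sN_{\widetilde{G}} \xrightarrow{\ \sim\ } \sN_G.
\]
\end{lemma}

\begin{proof}
The assertions are \'etale-local and stable under base change. So we may suppose that $G$ is split over $\bZ[1/m]$, where $m = |\pi_1(\sD(G))|$, and that the Weil restriction is a product. Over this ring, a flat closed subscheme is determined by its generic fiber. This gives the two equalities.\smallskip

The map $f$ is finite \'etale onto $\sD(G)$, so $\mathrm{d}f$ is a closed embedding. The restriction of $f$ to $\sU_{\widetilde{G}}$ is finite and unramified, and it is injective on geometric points by uniqueness of the Jordan decomposition. Hence it too is a closed embedding. The images of $\sU_{\widetilde{G}}$ and $\sN_{\widetilde{G}}$ are flat and have the same generic fibers as $\sU_G$ and $\sN_G$, so they equal $\sU_G$ and $\sN_G$.
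\end{proof}

\subsection{A criterion at the identity}

\begin{theorem}\label{theorem:criterion}
Let $A$ be a noetherian domain of characteristic $0$, let $G$ be a split reductive $A$-group scheme, and let $I \subset \sO(\sU)$ be the ideal of the identity section. Let $\phi\colon \sU \to \fg$ be a $G$-equivariant $A$-morphism such that $\phi(1) = 0$ and $\phi^*\colon \fg^* \to I/I^2$ is surjective. Then $\phi$ is an isomorphism onto $\sN$.
\end{theorem}

\begin{proof}
\textit{Step 1: $\phi$ restricts to an isomorphism $U \to \fu$.} Let $\lambda$ be the sum of the positive coroots. Say that a function on $U$ or $\fg$ has degree $d$ if composing it with the action of $\lambda(t)$ multiplies it by $t^d$. Then $\sO(U)$ is a polynomial ring in the root coordinates, which have degrees $\langle \alpha, \lambda \rangle > 0$; let $J$ be the ideal they generate. The subscheme $\fu \subset \fg$ is cut out by the linear forms of degree $\leq 0$. The map $\phi^*\colon \fg^* \to J$ preserves degrees, so it kills these forms. Thus $\phi$ maps $U$ into $\fu$.\smallskip

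Since $I/I^2$ surjects onto $J/J^2$, the graded submodule $\phi^*(\fu^*) \subset J$ spans $J/J^2$. By induction on degree, it generates $\sO(U)$ as an $A$-algebra. So $\sO(\fu) \to \sO(U)$ is a surjection between polynomial rings over $A$ in the same number of variables, and hence an isomorphism.\smallskip

\textit{Step 2: $\phi$ is a finite surjection onto $\sN$.} The isomorphism of Step 1 is $B$-equivariant, so it induces an isomorphism $\widetilde{\phi}\colon G \times^B U \to G \times^B \fu$ with $\phi \circ \pi = \pi' \circ \widetilde{\phi}$. We now use Lemma~\ref{lemma:resolution}. The image of $\phi$ is $\sN$ as a set, and $\sU$ is reduced, so $\phi$ factors through $\sN$. Since $\phi \circ \pi$ is proper and $\pi$ is surjective, $\phi$ is proper \cite[II, 5.4.3]{EGA}. It is also affine, so it is finite.\smallskip

\textit{Step 3: $\phi$ is a closed embedding.} The cokernel of $\sO(\sN) \to \sO(\sU)$ is a finite $\sO(\sN)$-module, so its support $Z \subset \sN$ is closed. Fix a homomorphism $A \to k$. By Nakayama's lemma, a point $X \in \sN(k)$ lies outside $Z$ if and only if the fiber $\phi^{-1}(X)$ is a single reduced point. In particular $Z(k)$ is $G(k)$-stable.\smallskip

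Every $k$-point of $\phi^{-1}(0)$ is conjugate to an element of $U(k)$ mapping to $0$, and so equals $1$ by Step 1. The cotangent space of $\phi^{-1}(0)$ at $1$ vanishes by hypothesis. Thus $0 \notin Z(k)$. If $Z(k)$ were nonempty, it would contain some $X \in \fu(k)$. It would then contain $\Ad(\lambda(t))X$ for all $t \in k^\times$, and hence also the limit $0$ of these points as $t \to 0$. So $Z$ is empty.\smallskip

We have shown that $\phi\colon \sU \to \sN$ is a surjective closed embedding. Since $\sN$ is reduced, it is an isomorphism.
\end{proof}

\section{The Springer isomorphism}\label{section:springer}

We now prove the existence theorem.

\begin{theorem}\label{theorem:existence}
Let $S$ be a scheme, and let $G$ be a reductive $S$-group scheme satisfying \ref{H1}, \ref{H2} and the trace condition. Then $G$ admits a Springer isomorphism. This applies in each case of Lemma~\ref{lemma:trace}, and in particular when $S$ is affine.
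\end{theorem}

\subsection{The split case}\label{ss:split}

In this subsection $G$ is split, simple and simply connected over $R = \bZ[1/N]$, where $N$ is the product of its bad primes. A \textit{covariant} is a $G$-equivariant $R$-morphism $\phi\colon \sU \to \fg$.\smallskip

The representation $\fg_\bQ$ is nontrivial and absolutely irreducible, so every covariant sends $1$ to $0$. The natural surjection $\fg^* \to I/I^2$ coming from $\sU \subset G$ is nonzero over $\bQ$, because $U \subset \sU$. By irreducibility it is injective, and we use it to identify $I/I^2$ with $\fg^*$. By Schur's lemma, $\phi^*\colon \fg^* \to I/I^2 = \fg^*$ is multiplication by a scalar $c(\phi) \in R$, which we call the \textit{slope} of $\phi$. If $\gamma$ is an automorphism of $G$, then $\gamma\phi\gamma^{-1}$ is a covariant with the same slope.

\begin{lemma}\label{lemma:slope-one}
There is a covariant of slope $1$.
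\end{lemma}

\begin{proof}
For $G = \SL_n$, take $\phi(g) = g - 1$. Its trace vanishes on $\sU_\bQ$, and so on $\sU$. In the other types, let $V$ and $\kappa$ be as in Lemma~\ref{lemma:form}. As $\kappa$ is perfect, each representation $W$ of $G$ on a finite free $R$-module defines a covariant $\phi_W$ by
\begin{equation}\label{eq:gradient}
\kappa(\phi_W(g), Y) = \tr_W(gY) \qquad (Y \in \fg).
\end{equation}
Differentiating at $g = 1$ gives $c(\phi_W)\,\kappa(X, Y) = \tr_W(XY)$. So $\phi_V$ has slope $1$.
\end{proof}

\begin{lemma}\label{lemma:combination}
Let $\phi_1, \dots, \phi_m$ be covariants, let $S$ be an $R$-scheme, and let $a_1, \dots, a_m \in \sO(S)$. If $\sum a_i c(\phi_i)$ is a unit, then $\sum a_i \phi_i$ is a Springer isomorphism for $G_S$.
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty, so that $c = \sum t_i c(\phi_i) \in R[t_1, \dots, t_m]$ is nonzero. Theorem~\ref{theorem:criterion} applies to $\sum t_i \phi_i$ over the noetherian domain $R[t_1, \dots, t_m][1/c]$. Now base change along $t_i \mapsto a_i$.
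\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{theorem:existence}]
By Lemma~\ref{lemma:reduction}, the Weil restriction of a Springer isomorphism for $G'$ gives one for $G$. So we may assume that $G$ is simple, simply connected and of constant type. Let $G_0$ be the split group of this type over $R = \bZ[1/N]$, as in Section~\ref{ss:split}; by \ref{H2}, $S$ is an $R$-scheme. Let $P$, $E$ and $\Gamma$ be as in Section~\ref{ss:forms}. Choose a covariant $\phi$ of slope $1$ for $G_0$, and a function $\theta \in \sO(E)$ of trace $1$.\smallskip

Let $S_1$ be an $S$-scheme, and let $f \in P(S_1)$ have image $\overline{f} \in E(S_1)$. Since $\phi$ is $G_0^{\ad}$-equivariant, the morphism $f\phi f^{-1}\colon \sU_{G_{S_1}} \to \fg_{S_1}$ depends only on $\overline{f}$. Put
\[
\rho_f = \sum_{\gamma \in \Gamma} \theta\big(\overline{f\gamma}\big) \cdot (f\gamma)\,\phi\,(f\gamma)^{-1}.
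\]
The sections $\overline{f\gamma}$ are the sheets of the trivial cover $E_{S_1} \to S_1$. Locally on $S_1$, a different choice of $f$ only permutes them, so $\rho_f$ is independent of $f$. Also $\sum_\gamma \theta(\overline{f\gamma}) = \Tr_{E/S}(\theta) = 1$. Each $\gamma\phi\gamma^{-1}$ has slope $1$, so Lemma~\ref{lemma:combination} shows that
\[
f^{-1} \rho_f f = \sum_{\gamma \in \Gamma} \theta\big(\overline{f\gamma}\big) \cdot \gamma\phi\gamma^{-1}
\]
is a Springer isomorphism for $G_{0, S_1}$. Hence $\rho_f$ is one for $G_{S_1}$.\smallskip

Take $S_1 = P$ and let $f$ be the universal point. The two pullbacks of $\rho_f$ to $P \times_S P$ agree, by independence of $f$. Since $P \to S$ is an fppf cover, $\rho_f$ descends to a Springer isomorphism for $G$.
\end{proof}

\section{Regular sections}\label{section:regular}

An element of $G(k)$ or $\fg(k)$ is \textit{regular} if its centralizer in $G_k$ has dimension equal to the rank. Equivalently, the dimension of its orbit is the number of roots. Springer isomorphisms and the isomorphisms of Lemma~\ref{lemma:reduction} therefore preserve regularity. By Lemma~\ref{lemma:resolution}, no unipotent or nilpotent orbit has larger dimension, so such an element of a product is regular exactly when its components are. Recall also that $X \in \Lie Z_G(u)$ means $\Ad(u)X = X$.

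\begin{theorem}\label{theorem:regular}
Let $S$ be a scheme, and let $G$ be a reductive $S$-group scheme satisfying \ref{H1} and \ref{H2}. Let $u \in \sU_G(S)$ and $X \in \sN_G(S)$ be fiberwise regular, with $\Ad(u)X = X$. Then exactly one Springer isomorphism $\rho$ satisfies $\rho(u) = X$.
\end{theorem}

We will deduce this from Lemma~\ref{lemma:combination} by writing $X$ as a linear combination of values of covariants.

\subsection{Fundamental characters}

Let $G$ be split, semisimple and simply connected of rank $r$ over $\bZ$. Let $V_1, \dots, V_r$ be $G$-stable lattices in the fundamental representations of $G_\bQ$, with characters $\chi_1, \dots, \chi_r$. Over every $k$, the $\chi_i$ freely generate the algebra of class functions (\cite[Thm.\ 6.1]{Steinberg} and \cite[Chap.\ VI, \S 3.4, Thm.\ 1]{Bourbaki}). We need two results of Steinberg about $G_k$, neither of which depends on the choice of free generators.
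\begin{enumerate}[label=\textup{(S\arabic*)}]
    \item\label{S1} The solutions of the equations $\chi_i(g) = \chi_i(1)$ are the unipotent elements. They form an irreducible set of codimension $r$, in which the regular ones form a dense open conjugacy class \cite[Cor.\ 6.7, Thm.\ 6.11]{Steinberg}.
    \item\label{S2} The differentials $\mathrm{d}\chi_i$ are linearly independent at every regular element \cite[Thm.\ 1.5]{Steinberg}.
\end{enumerate}

\begin{lemma}\label{lemma:uniqueness}
The subscheme $\sU \subset G$ is defined by the equations $\chi_i = \chi_i(1)$. If $S$ is a scheme and $u \in \sU(S)$ is fiberwise regular, then an equivariant morphism $\sU_S \to \fg_S$ is determined by its value at $u$.
\end{lemma}

\begin{proof}
By \ref{S1}, these equations define a relative complete intersection over $\bZ$, which is therefore flat with Cohen--Macaulay fibers. Its geometric fibers are irreducible, and generically smooth by \ref{S2}, so they are integral. Being flat with generic fiber $\sU_\bQ$, it equals $\sU$.\smallskip

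On each geometric fiber, the orbit map $G_S \to \sU_S$ of $u$ is a map onto a dense open orbit in a reduced scheme, so it is flat. By the fibral criterion \cite[IV$_3$, 11.3.10]{EGA} the orbit map is flat. Its image is open and fiberwise dense, and hence schematically dense \cite[IV$_3$, 11.10.10]{EGA}. Two equivariant morphisms which agree at $u$ agree on this image, and so everywhere.
\end{proof}

Now let $G$ and $R$ be as in Section~\ref{ss:split}. If $G = \SL_n$, put $\fm = \mathfrak{gl}_n$ and $\phi_i(g) = (g - 1)^i$ for $0 \leq i \leq r = n - 1$. Otherwise put $\fm = \fg$ and $\phi_i = \phi_{V_i}$ for $1 \leq i \leq r$, as in \eqref{eq:gradient}. In both cases $\phi_1, \dots, \phi_r$ are covariants.

\begin{lemma}\label{lemma:basis}
If $S$ is an $R$-scheme and $u \in \sU(S)$ is fiberwise regular, then the $\phi_i(u)$ form a basis for the kernel of $1 - \Ad(u)$ on $\fm_S$.
\end{lemma}

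\begin{proof}
The $\phi_i(u)$ lie in the kernel by equivariance. Suppose first that $S$ is the spectrum of $k$. In type $\mathrm{A}$, the claim is the usual description of the commutant of a Jordan block. In the other types, $Y \mapsto \tr_{V_i}(uY)$ is the differential of $\chi_i$ at $u$, so the $\phi_i(u)$ are independent by \ref{S2}. To see that the kernel has dimension at most $r$, we recall an argument of Richardson \cite{Richardson}. By Lemma~\ref{lemma:form} we have $\End(V) = \fg \oplus \fg^\perp$ as representations of $G$. Centralizers in $\GL(V_k)$ are smooth, so the tangent space at $u$ to its $\GL(V_k)$-class, translated to the identity, is $(1 - \Ad(u))\End(V_k)$. The tangent space to its $G_k$-class, which has dimension $\dim G_k - r$, therefore lies in
\[
\fg_k \cap (1 - \Ad(u))\End(V_k) = (1 - \Ad(u))\fg_k.
\]
This gives the bound.\smallskip

For general $S$, it follows that the $\phi_i(u)$ form a basis for a subbundle $L \subset \fm_S$. The map of vector bundles $\fm_S/L \to \fm_S$ induced by $1 - \Ad(u)$ is injective on all fibers, so it is injective.
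\end{proof}

\subsection{Prescribing a value}

\begin{proof}[Proof of Theorem~\ref{theorem:regular}]
Uniqueness may be checked \'etale-locally, where it follows from Lemmas~\ref{lemma:reduction} and \ref{lemma:uniqueness}. Existence is then an \'etale-local question too. By Lemma~\ref{lemma:reduction} we may therefore assume that $G$ is split, simple and simply connected. Use Lemma~\ref{lemma:basis} to write $X = \sum a_i \phi_i(u)$ with $a_i \in \sO(S)$, and put
\[
\rho' = \sum_{i \geq 1} a_i \phi_i, \qquad c = \sum_{i \geq 1} a_i\, c(\phi_i).
\]

We claim that $c$ is a unit. Suppose that it vanishes at a geometric point, and pass to that point. In type $\mathrm{A}$, the nilpotence of $X$ forces $a_0 = 0$ there, so in all types $X = \rho'(u)$. After conjugating we may assume that $u \in U(k)$. The degree argument in Step 1 of the proof of Theorem~\ref{theorem:criterion} shows that $\rho'$ maps $U$ into $\fu$. The coordinates of $\rho'|_U$ along the simple roots are homogeneous of the least positive degree, so they are linear in the root coordinates. They vanish, since the differential of $\rho'$ at $1$ is $c = 0$. Thus $X$ lies in the sum of the root spaces of height at least $2$, which is $B$-stable of dimension $\dim B - 2r$. So the centralizer of $X$ has dimension at least $2r$, contradicting regularity.\smallskip

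By Lemma~\ref{lemma:combination}, $\rho'$ is a Springer isomorphism. Outside type $\mathrm{A}$ we have $\rho'(u) = X$, and we are done.\smallskip

Let $G = \SL_n$. By Lemma~\ref{lemma:uniqueness}, $\sU$ is the scheme of matrices with characteristic polynomial $(t - 1)^n$. Since $g \mapsto g - 1$ is a Springer isomorphism, $\sN$ is the scheme of matrices with characteristic polynomial $t^n$. Both $\rho'(u)$ and $X = a_0 + \rho'(u)$ lie in $\sN(S)$, so $(t - a_0)^n = t^n$ in $\sO(S)[t]$, and hence also $(t + a_0)^n = t^n$. Translation by the scalar $a_0$ is therefore an equivariant automorphism of $\sN_S$, and we take $\rho = a_0 + \rho'$.
\end{proof}

The term $a_0$ can be nonzero when $S$ is not reduced. For instance, $g \mapsto g - 1 + \epsilon$ is a Springer isomorphism for $\SL_2$ over $\bF_2[\epsilon]/(\epsilon^2)$.

\subsection{Necessity of the trace condition}

The following converse extends \cite[Rmks.\ A.2 and A.4]{Cotner}.

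\begin{prop}\label{prop:converse}
If $G$ satisfies \ref{H1} and \ref{H2} and admits a Springer isomorphism $\rho$, then $G$ satisfies the trace condition.
\end{prop}

\begin{proof}
A split group has a fiberwise regular unipotent section, namely the product of the root elements $x_\alpha(1)$ over the simple roots \cite[Lem.\ 3.2, Thm.\ 3.3]{Steinberg}. So all of its Springer isomorphisms arise from the proof of Theorem~\ref{theorem:regular}. In particular, each is uniquely a product of Springer isomorphisms for the simple factors. By descent, $\rho$ comes from a Springer isomorphism for $G'$, and we may assume that $G$ is simple, simply connected and of constant type. By Lemma~\ref{lemma:trace}(b), only types $\mathrm{A}_n$ ($n \geq 2$) and $\mathrm{D}_4$ need an argument.\smallskip

For a point $f$ of $P$, we can write $f^{-1}\rho f = \sum a_i(f)\phi_i$ in a unique way. The coefficients depend only on $\overline{f}$, so they define functions $a_i \in \sO(E)$, and $c = \sum_{i \geq 1} a_i c(\phi_i)$ is a unit.\smallskip

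In type $\mathrm{A}_n$ we have $c = a_1$. The nontrivial $\gamma \in \Gamma$ is the inverse transpose up to an inner automorphism, so $(\gamma^{-1}\phi_i\gamma)(g) = -(g^{-1} - 1)^i$. Expanding in powers of $g - 1$ gives
\[
a_1(f\gamma) = a_1(f), \qquad a_2(f\gamma) = -a_1(f) - a_2(f).
\]
Thus $-a_2/a_1$ has trace $1$.\smallskip

In type $\mathrm{D}_4$, let $V_1 = V$ and let $V_2$ be the adjoint representation. The Killing form is $6\kappa$. So $\Gamma$, which is the symmetric group on three letters, preserves $\kappa$, fixes $\phi_2$ and permutes $\phi_1, \phi_3, \phi_4$; and $c = a_1 + 6a_2 + a_3 + a_4$. Hence $c$ is $\Gamma$-invariant, and $(a_1 + 2a_2)/(2c)$ has trace $1$.
\end{proof}

\begin{remark}\label{remark:nodal}
In characteristic $2$, the statement of \cite[Thm.\ 5.1(b)]{Cotner} asks only that each fiber of $G'$ be an inner form of a split group, whereas the proof there works under the hypothesis of Lemma~\ref{lemma:trace}(b). Being an inner form globally is enough, by Lemma~\ref{lemma:trace}(c), but the condition on fibers is not. To see this, let $S$ be a nodal cubic over $k$ of characteristic $2$. Let $E \to S$ be the \'etale double cover obtained from two copies of $\bP^1$ by gluing $0$ on each to $\infty$ on the other, and let $G$ be the corresponding quasi-split form of $\SL_3$. Every fiber of $E \to S$ is split, and hence so is every fiber of $G$. But $\sO(E) = k$, on which the trace is zero. By Proposition~\ref{prop:converse}, $G$ has no Springer isomorphism.
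\end{remark}

\end{document}
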